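\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zm}{\mathbb{Z}/m\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\NOR}{\mathrm{NOR}}
\newcommand{\OR}{\textsc{or}\xspace}
\newcommand{\containment}{\ensuremath{\mathsf{NP\subseteq coNP/poly}}\xspace}
\newcommand{\ncontainment}{\ensuremath{\mathsf{NP\not\subseteq coNP/poly}}\xspace}
\newcommand{\SCSP}{\textsc{$d$-Polynomial $S$-CSP}\xspace}
\newcommand{\linSCSP}{\textsc{$1$-Polynomial $S$-CSP}\xspace}
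\newcommand{\nonroot}{\textsc{$d$-Polynomial non-root CSP}\xspace}
\newcommand{\SSAT}{\textsc{$S$-Sat}\xspace}
\newcommand{\kSAT}{\textsc{$k$-cnf-sat}\xspace}
\newcommand{\defparproblem}[4]{%
 \par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
 #1\hfill\textbf{Parameter:} #3\\
 \textbf{Input:} #2\\
 \textbf{Question:} #4
 \end{minipage}}\par\medskip}

\title{A Sparsification Dichotomy for Boolean CSPs\\ with Modular Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which modular constraints on $n$ Boolean variables allow
polynomial-time compression to a size polynomial in~$n$. Fix a modulus~$m$ and a
set~$S$ of residues, and consider constraints stating that a polynomial of
degree at most~$d$ takes a value in~$S$ modulo~$m$. Jansen and Pieterse gave
polynomial kernels for $S=\{0\}$ and for prime~$m$. They left open the
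constraints ``nonzero modulo~$6$'' and ``the number of true literals is $1$
or~$2$ modulo~$6$''. Assuming \ncontainment, we prove that a polynomial kernel
exists if and only if~$S$ is the product of its projections to the prime-power
factors of~$m$. For all other sets, including the two open cases, there is no
polynomial kernel even when the constraints only count true literals. The main
tool is a pair of Boolean functions on~$k$ bits that differ in exactly one
point, although one has degree $\Oh(k^{4/5})$ modulo~$2$ and the other has degree
$\Oh(k^{4/5})$ modulo~$3$. This pair also yields matching vector families
modulo~$6$ of superpolynomial size with only two nonzero inner products.
\end{abstract}

\section{Introduction}

A satisfiability instance can have far more constraints than variables, and one
would like to discard most of them before starting an expensive search.
Kernelization provides a way to study this task. With the number~$n$ of variables
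as the parameter, it asks how small an equivalent instance a polynomial-time
algorithm can produce. For ordinary clauses the answer is disappointing. Dell and
van Melkebeek~\cite{DvM} proved that CNF formulas with $k\geq 3$ literals per
clause cannot be compressed to $\Oh(n^{k-\varepsilon})$ bits, unless \containment.
Hence no polynomial bound is possible when clauses may be arbitrarily long.

Jansen and Pieterse~\cite{JP} showed that algebraic constraints behave much
better. A system of degree-$d$ equations in~$n$ Boolean variables, over a finite
field or modulo any fixed integer, can be reduced to $\Oh(n^d)$ equations, no
matter how many variables each equation contains. Modulo a prime~$p$, their method
also reduces systems of constraints $F(x)\not\equiv 0$ to $\Oh(n^{d(p-1)})$
constraints. For composite moduli they ran into two problems that they could not
classify, both already present modulo~$6$. The first has constraints
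$F(x)\not\equiv 0$. Here they obtained a polynomial lower bound but no polynomial
upper bound. The second has clauses in which the number of true literals must be
$1$ or~$2$ modulo~$6$. In this paper we classify all moduli and all sets of
accepted residues.

These two problems show what is needed for such a classification. Barrington,
Beigel and Rudich~\cite{BBR} found a polynomial of degree $\Oh(\sqrt{k})$ that is
nonzero modulo~$6$ exactly when at least one of its~$k$ Boolean inputs is true.
Use it to encode the clauses of a $k$-CNF formula, and then introduce a fresh
variable for every monomial. The result is a system of \emph{linear} non-root
constraints on $n^{\Oh(\sqrt k)}$ variables. A kernel of size $\Oh(N^c)$ for such
systems on~$N$ variables would compress the formula to $n^{\Oh(c\sqrt k)}$ bits,
which is too small once~$k$ is large. This simple argument disposes of the first
problem. It fails for the second, because the polynomial of~\cite{BBR} takes three
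different values on the true inputs of the \OR, and we may use only two. If a
polynomial takes values in $\{1,2\}$ modulo~$6$, then its parity and its residue
modulo~$3$ determine each other. We therefore need Boolean functions $f$ and~$g$,
of degree $o(k)$ modulo $2$ and~$3$ respectively, that agree everywhere
\emph{except at the origin}. If $f(\zero)=1$ and $g(\zero)=0$, then $2-3f+2g$ has
degree $o(k)$ modulo~$6$, and it lies in $\{1,2\}$ exactly on the nonzero inputs.
Symmetric functions cannot achieve this. Our main technical contribution is to
show that such a pair exists nevertheless.

\paragraph*{Our results}
Fix integers $m\geq 2$ and $d\geq 1$, and a set $S\subseteq\Zm$. We consider the
following problem, which is \textsc{$d$-Polynomial root CSP} of~\cite{JP} when
$S=\{0\}$, and \nonroot when~$S$ consists of all nonzero residues.

\defparproblem{\SCSP over $\Zm$}
{A list $L$ of polynomials over $\Zm$ of degree at most $d$, in variables
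$x_1,\dots,x_n$.}
{$n$.}
{Is there an $x\in\{0,1\}^n$ such that $F(x)\in S$ for all $F\in L$?}

\noindent Counting literals is a special case with $d=1$.

\defparproblem{\SSAT modulo $m$}
{A list of clauses, each a set of literals over the variables $x_1,\dots,x_n$.}
{$n$.}
{Is there an assignment under which the number of true literals of every clause
lies in $S$ modulo $m$?}

Write $m=m_1\cdots m_r$, where the~$m_i$ are powers of distinct primes~$p_i$, and
let $S_i:=\{s\bmod m_i\mid s\in S\}$. We say that~$S$ \emph{splits} if
\[
 S=\{a\in\Zm \mid a\bmod m_i\in S_i\text{ for all } i\}.
\]
For example, modulo~$6$ the sets $\{0\}$ and $\{1,2,4,5\}$ split, while $\{1,2\}$
and $\{1,2,3,4,5\}$ do not. Our main result is the following dichotomy
(Theorem~\ref{thm:dichotomy}).
\begin{quote}
\emph{Assume \ncontainment. Each of the two problems has a polynomial kernel if
and only if~$S$ splits.}
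\end{quote}
The positive half is a short extension of the method of~\cite{JP}. The substance
lies in the negative half, which shows that this method already finds a polynomial
kernel whenever one exists. For a set that does not split, the hardness is visible
at bounded arity: for every~$c$ there is a constant clause size at which kernels
of size $\Oh(n^c)$ are ruled out. Table~\ref{table:results} compares our bounds
with the earlier ones.

The lower bound rests on Theorem~\ref{thm:twins}, which constructs the functions
$f$ and~$g$ for any number of primes. It also has consequences that need no
complexity assumption. If~$S$ does not split, there are systems of
superpolynomially many linear constraints none of which is implied by the others.
Moreover, there are matching vector families in $(\Z/6\Z)^n$ of size
$\exp(\Omega((\log n)^{5/4}/(\log\log n)^{1/4}))$ whose nonzero inner products all
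lie in $\{3,4\}$.

\begin{table}[t]
\caption{Sparsification of \SCSP over $\Zm$. The lower bounds assume
\ncontainment. The entries ``no polynomial kernel'' hold for every $d\geq1$ and
also for \SSAT.}
\label{table:results}
\smallskip\small
\begin{tabularx}{\textwidth}{@{}l X X l@{}}
\toprule
Accepted residues $S$ & Bound in \cite{JP} & This paper & Reference\\
\midrule
nonzero, $r=1$ & $n^{d(m-1)}+1$ constraints, for prime $m$
 & the same for all prime powers, tight if $d(m-1)\geq3$ & Cor.~\ref{cor:nonroot}\\
nonzero, $r\geq2$ & $\Omega(n^{(d/2)^r-\varepsilon})$ bits, for square-free $m$
 and even $d$ & no polynomial kernel & Cor.~\ref{cor:nonroot}\\
$\{1,2\}$ modulo $6$ & open & no polynomial kernel & Thm.~\ref{thm:dichotomy}\\
\midrule
any set that splits & special cases & $\sum_i(n^{d(m_i-1)}+1)$ constraints
 & Thm.~\ref{thm:ub}\\
any other set & & no polynomial kernel & Thm.~\ref{thm:dichotomy}\\
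\bottomrule
\end{tabularx}
\end{table}

\paragraph*{Related work}
The approach of~\cite{JP} was developed further by Chen, Jansen and
Pieterse~\cite{CJP} and by Lagerkvist and Wahlstr\"om~\cite{LW}. Much recent work
concerns \emph{non-redundancy}, the largest number of constraints in an instance
in which no constraint is implied by the others~\cite{BG,BGJLW,SV}. Its focus is
on relations of fixed arity, where a polynomial bound is automatic and the
question is its exponent. Brakensiek and Guruswami relate non-redundancy to
matching vector families, and list modular predicates among those whose
non-redundancy is unresolved~\cite[\S7, \S8.2]{BG}. Grolmusz~\cite{Grolmusz}
constructed matching vector families modulo~$6$ of superpolynomial size with three
nonzero inner products. For families with two nonzero inner products, called
$3$-restricted, an upper bound of $2^{\Oh(\sqrt{n\log n})}$ was proved recently;
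see Saraogi~\cite{Saraogi}. We know of no earlier $3$-restricted family of
superpolynomial size over a fixed modulus.

Several ingredients of our proofs are borrowed. Testing a sum for zero by counting
modulo two coprime prime powers is the idea of~\cite{BBR}. Composing counters with
different moduli, to keep the degree low for several primes at once, comes from
the study of degree modulo composites; see Li and Sun~\cite{LiSun} and Sun et
al.~\cite{SunEtAl}. Turning monomials into variables is standard. It is used
in~\cite{Grolmusz} and, for CSPs, in the power reductions of~\cite{BGJLW}. The new
step is the construction in Theorem~\ref{thm:twins}, which makes the computations
modulo different primes agree on all inputs but one.

\section{Preliminaries}

A \emph{generalized kernel of size $h(n)$} for a parameterized problem is a
polynomial-time algorithm that maps an instance with parameter~$n$ to an instance
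of some fixed problem, such that the answer is preserved and the size and
parameter of the output are at most~$h(n)$. It is a \emph{kernel} if the two
problems coincide, and it is \emph{polynomial} if~$h$ is. Our parameter is always
the number of variables. The problem \kSAT is satisfiability of CNF formulas with
at most~$k$ literals per clause. We use two known results.

\begin{theorem}[{\cite[Theorem 1]{DvM}}]\label{thm:dvm}
For $k\geq3$ and $\varepsilon>0$, a generalized kernel of size
$\Oh(n^{k-\varepsilon})$ for \kSAT implies \containment.
\end{theorem}

\begin{theorem}[{\cite[\S3.1]{JP}}]\label{thm:jp}
Fix a prime~$p$ and an integer $e\geq1$. From a list of $n$-variate polynomials of
degree at most~$e$ over $\Z/p\Z$, one can select in polynomial time at most
$n^e+1$ polynomials that have the same common roots in $\{0,1\}^n$ as the whole
list.
\end{theorem}

The second theorem is proved by making the polynomials multilinear and selecting a
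basis of their linear span.

We write $[n]=\{1,\dots,n\}$, and $a\equiv_m b$ for congruence modulo~$m$. For an
integer~$a$, the statement $a\in S$ refers to its residue modulo~$m$. The value
$\ind{E}$ is~$1$ if~$E$ holds and~$0$ otherwise, and $\NOR(x):=\ind{x=\zero}$.
Input polynomials are given as lists of monomials. The quantities $m$, $d$ and~$S$
are constants.

Every function $h\colon\{0,1\}^k\to\Z$ is represented by a unique multilinear
polynomial over~$\mathbb{Q}$, and by M\"obius inversion its coefficients are
integers. We denote its degree by $\deg h$. By $\deg_m h$ we denote the least
degree of an integer polynomial that is congruent to~$h$ modulo~$m$ on
$\{0,1\}^k$. Such a polynomial can be taken multilinear, since replacing $x_i^2$
by~$x_i$ does not increase the degree. If~$h$ depends on at most~$j$ variables,
then $\deg_m h\leq\deg h\leq j$. A function is \emph{Boolean} if its values lie in
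$\{0,1\}$. The next lemma collects some standard facts.

\begin{lemma}\label{lem:facts}
Let $p$ be a prime and let $P=p^a$ with $a\geq1$.
\begin{enumerate}
\item\label{f:count} If $h\colon\{0,1\}^k\to\Z$ is nonnegative, then
$\ind{P\mid h}\equiv_p\binom{h+P-1}{P-1}$, and
$\deg_p\ind{P\mid h}\leq(P-1)\deg h$.
\item\label{f:lift} If $h$ is Boolean, then $\deg_P h\leq p^{a-1}\deg_p h$.
\item\label{f:comp} Let $y_1,\dots,y_s,z_1,\dots,z_t$ be Boolean functions on
$\{0,1\}^k$. Let $H$ be a Boolean function on $\{0,1\}^s\times\{0,1\}^t$ with
$\deg_pH(u,\cdot)\leq e$ for every $u\in\{0,1\}^s$. Then
\[
 \deg_p H(y_1,\dots,y_s,z_1,\dots,z_t)\leq\sum_{i=1}^s\deg_p y_i
 +e\cdot\max_{j}\deg_p z_j .
\]
For $t=0$ the last term is omitted.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{f:count}) By Lucas' theorem, $\binom{N}{P-1}\equiv_p1$ if $N\equiv_PP-1$,
and $\binom{N}{P-1}\equiv_p0$ for all other $N\geq 0$. The function
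$\binom{h+P-1}{P-1}$ is given by a rational polynomial of degree at most
$(P-1)\deg h$. It is integer-valued on $\{0,1\}^k$, so making this polynomial
multilinear yields integer coefficients.

(\ref{f:lift}) A congruence $u\equiv v\pmod{p^j}$ with $j\geq1$ implies
$u^p\equiv v^p\pmod{p^{j+1}}$. Hence $F\equiv_ph$ implies
$F^{p^{a-1}}\equiv_Ph^{p^{a-1}}=h$.

(\ref{f:comp}) We have
$H(y,z)=\sum_{u}H(u,z)\prod_{i=1}^s\bigl(u_iy_i+(1-u_i)(1-y_i)\bigr)$. Replace each
$y_i$, each~$z_j$, and each $H(u,\cdot)$ by a polynomial of least degree that is
congruent to it modulo~$p$.
\end{proof}

\section{Kernel upper bounds}

When~$S$ splits, each constraint is a conjunction of constraints modulo prime
powers, and these can be sparsified separately.

\begin{theorem}\label{thm:ub}
Suppose that $S\subseteq\Zm$ splits. Given an instance~$L$ of \SCSP on~$n$
variables, one can compute in polynomial time a sublist $L'\subseteq L$ of at most
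$\sum_{i=1}^r(n^{d(m_i-1)}+1)$ constraints with the same satisfying assignments.
Consequently, \SCSP and \SSAT have polynomial kernels.
\end{theorem}
\begin{proof}
Take the coefficients of all input polynomials from $\{0,\dots,m-1\}$. For
$F\in L$ and $i\in[r]$, let $F^{(i)}$ be the multilinear polynomial of the function
\[
 x\mapsto\sum_{c\in\{0,\dots,m_i-1\}\setminus S_i}
 \binom{F(x)+m-c+m_i-1}{m_i-1}.
\]
It has integer coefficients and degree at most $d(m_i-1)$. It can be computed in
polynomial time, since this takes a constant number of polynomial multiplications.
By Lemma~\ref{lem:facts}(\ref{f:count}), for all $x\in\{0,1\}^n$ we have
\[
 F^{(i)}(x)\equiv_{p_i}\ind{F(x)\bmod m_i\notin S_i}.
\]
Apply Theorem~\ref{thm:jp} to the polynomials $F^{(i)}$ over $\Z/p_i\Z$, and let
$L_i\subseteq L$ contain the at most $n^{d(m_i-1)}+1$ constraints whose
polynomials are selected. Output $L':=L_1\cup\dots\cup L_r$.

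Suppose that~$x$ satisfies~$L'$. For each~$i$ it is a root modulo~$p_i$ of
$F^{(i)}$ for all $F\in L_i$, and hence for all $F\in L$. So
$F(x)\bmod m_i\in S_i$ for all $F\in L$ and $i\in[r]$. As~$S$ splits, $x$
satisfies~$L$. The converse follows from $L'\subseteq L$.

Each remaining polynomial can be stored using $\Oh(n^d)$ coefficients modulo~$m$.
An instance of \SSAT is handled by writing the number of true literals of each
clause as a linear polynomial and keeping the clauses that correspond to~$L'$.
\end{proof}

For particular sets the exponent can be lowered, for instance to~$d$ when
$|S|=1$~\cite{JP}. Corollary~\ref{cor:nonroot} will show that it cannot be lowered
in general.

\section{Kernel lower bounds}

\subsection{Low-degree functions that differ in one point}

Throughout this subsection we fix distinct primes $p,q_1,\dots,q_\ell$ with
$\ell\geq1$, and we put $C:=\ell\cdot\max\{p,q_1,\dots,q_\ell\}$. Our first lemma
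factors $\NOR$ into a part that has low degree modulo~$p$ and a part that has low
degree modulo every~$q_j$ simultaneously. For $\ell=1$ it is the construction
of~\cite{BBR}.

\begin{lemma}\label{lem:factor}
Let $A,B$ be positive integers and $n=(AB)^\ell$. There are Boolean functions
$\alpha,\beta$ on $\{0,1\}^n$ such that $\alpha\cdot\beta=\NOR$ and
\[
 \deg_p\alpha\leq Cn/B,\qquad \deg_{q_j}\beta\leq Cn/A\quad\text{for all }j\in[\ell].
\]
\end{lemma}
\begin{proof}
Let $P$ be the power of~$p$ with $A<P\leq pA$, and let~$Q_j$ be the power of~$q_j$
with $B<Q_j\leq q_jB$. Take a complete tree of height~$\ell$ in which every
internal node has $AB$ children. We give each node~$v$ a Boolean value~$\nu_v$.
The leaves have height~$0$ and their values are the~$n$ variables. For a node~$v$
of height $j\geq1$, let~$\sigma_v$ be the sum of the values of its children, and
let $\nu_v:=1-\ind{Q_j\mid\sigma_v}$. Define
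\[
 \alpha:=\prod_{v\text{ internal}}\ind{P\mid\sigma_v},
 \qquad \beta:=1-\nu_{\mathrm{root}}.
\]

On input~$\zero$ all sums vanish, so $\alpha=\beta=1$. Conversely, suppose that
$\alpha(x)=\beta(x)=1$, and consider a node~$v$ of height $j\geq 1$ with $\nu_v=0$.
Both $P$ and~$Q_j$ divide~$\sigma_v$, and $0\leq\sigma_v\leq AB<PQ_j$. Hence
$\sigma_v=0$, and all children of~$v$ have value~$0$. Starting from the root, we
conclude that $x=\zero$.

There are $(AB)^{\ell-j}$ nodes of height~$j$. For such a node~$v$, the value of
each child depends on at most $(AB)^{j-1}$ variables, so
$\deg\sigma_v\leq(AB)^{j-1}$. Lemma~\ref{lem:facts}(\ref{f:count}) gives
\[
 \deg_p\ind{P\mid\sigma_v}\leq pA(AB)^{j-1},\qquad
 \deg_{q_j}\nu_v\leq q_jB(AB)^{j-1}.
\]
Summing the first bound over all internal nodes yields
$\deg_p\alpha\leq\ell pA(AB)^{\ell-1}\leq Cn/B$. For each $j\in[\ell]$, the
function~$\beta$ is determined by the values of the nodes of height~$j$. By
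Lemma~\ref{lem:facts}(\ref{f:comp}) with $t=0$, the second bound therefore yields
$\deg_{q_j}\beta\leq q_jB(AB)^{\ell-1}\leq Cn/A$.
\end{proof}

We now replace the product in Lemma~\ref{lem:factor} by a difference.

\begin{theorem}\label{thm:twins}
For every $k\geq1$ there are Boolean functions $f,g$ on $\{0,1\}^k$ such that
$f-g=\NOR$ and
\[
 \deg_pf=\Oh\bigl(k^{1-1/(5\ell)}\bigr),\qquad
 \deg_{q_j}g=\Oh\bigl(k^{1-1/(5\ell)}\bigr)\quad\text{for all }j\in[\ell].
\]
The implied constants depend only on the primes.
\end{theorem}

Symmetric functions cannot work here, even for $\ell=1$. If~$f$ is symmetric and
$\deg_pf$ is less than a power~$P$ of~$p$, then~$f$ has period~$P$ as a function
of the Hamming weight (cf.~\cite{SunEtAl}). Similarly, $g$ has a period~$Q$. If
$P+Q\leq k$, then following the weights $0,P,P+Q,Q,0$ shows that
$f(\zero)=g(\zero)$. So one of the two degrees is $\Omega(k)$.

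Our construction cuts the input into~$t$ blocks of~$b$ bits. It uses
Lemma~\ref{lem:factor} to summarize the $i$th block by two bits $y_i,z_i$, which
are both zero exactly when the block is. Modulo~$p$, reading \emph{all} of~$y$
costs degree $o(tb)$, whereas each bit of~$z$ may cost~$b$. Modulo~$q_j$ the roles
are reversed. We thus look for a function $M(y,z)$ that has degree $o(t)$ in~$z$
modulo~$p$ and, after a change at the origin, degree $o(t)$ in~$y$ modulo~$q_j$.
To obtain it, we write $\NOR(y)$ as a sum modulo~$p$ of many terms, each of which
has very low degree modulo~$q_j$. We then let~$z$ switch these terms on and off
through a Reed--Solomon code. For $z=\zero$ all terms are on, and the function is
constant apart from the origin. For any other~$z$, so few terms are on that the
function has low degree modulo~$q_j$.

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
Choose a constant~$w_0$ such that $C\log_2(w^{3\ell}+1)\leq w$ for all
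$w\geq w_0$. It suffices to treat $k=w^{5\ell}$ for integers $w\geq w_0$, and to
obtain degrees $\Oh(w^{5\ell-1})$. For other values of~$k$, take
$w=\max\{w_0,\lceil k^{1/(5\ell)}\rceil\}$ and set the surplus variables to zero.
Put
\[
 b:=w^{2\ell},\qquad t:=w^{3\ell},\qquad D:=t/w,
\]
so that $k=tb$. We first construct~$M$ on $\{0,1\}^t\times\{0,1\}^t$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:factor} with $A=w$ and $B=w^2$. This gives Boolean
functions $\alpha',\beta'$ on $\{0,1\}^t$ with $\alpha'\beta'=\NOR$,
$\deg_p\alpha'\leq Ct/w^2$, and $\deg_{q_j}\beta'\leq Ct/w$. Let~$\mathcal T$ be the
family of subsets of~$[t]$ of size at most $Ct/w^2$. There are integers~$c_T$ such
that
\begin{equation}\label{eq:expand}
 \alpha'(y)\equiv_p\sum_{T\in\mathcal T}c_T\prod_{i\in T}y_i .
\end{equation}
\item Let $K$ be the field with $p^D$ elements, and let $\theta_1,\dots,\theta_D$
be a basis of~$K$ over $\Z/p\Z$. By the choice of~$w_0$ we have
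$|\mathcal T|\leq(t+1)^{Ct/w^2}\leq2^{t/w}\leq|K|$. Hence we can choose pairwise
distinct elements $\xi_T\in K$ for $T\in\mathcal T$.
\item For $z\in\{0,1\}^t$ and $T\in\mathcal T$ define
\[
 R_z(X):=\sum_{i=0}^{w-1}\Bigl(\sum_{j=1}^Dz_{iD+j}\,\theta_j\Bigr)X^i\in K[X],
 \qquad \lambda_T(z):=\ind{R_z(\xi_T)=0}.
\]
\item Finally, define the Boolean function
\begin{equation}\label{eq:M}
 M(y,z):=\beta'(y)\cdot
 \mathbf 1\Bigl[\,\sum_{T\in\mathcal T}c_T\,\lambda_T(z)\prod_{i\in T}y_i
 \not\equiv_p0\Bigr].
\end{equation}
Let $M^*(y,z):=M(y,z)$ if $z\neq\zero$, and $M^*(y,\zero):=0$.
\end{enumerate}

\begin{claim}\label{claim:diff}
$M(y,z)-M^*(y,z)=\NOR(y)\cdot\NOR(z)$ for all $y,z$.
\end{claim}
\begin{claimproof}
For $z\neq\zero$ both sides vanish. For $z=\zero$ the polynomial~$R_z$ is zero, so
$\lambda_T(z)=1$ for all~$T$. Since~$\alpha'$ is Boolean, \eqref{eq:expand} shows
that the second factor in~\eqref{eq:M} equals $\alpha'(y)$. Thus
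$M(y,\zero)=\beta'(y)\alpha'(y)=\NOR(y)$.
\end{claimproof}

\begin{claim}\label{claim:rows}
For every fixed~$y$ we have $\deg_pM(y,\cdot)\leq(p-1)^2\,t/w$.
\end{claim}
\begin{claimproof}
The coordinates of $R_z(\xi_T)$ in the basis $\theta_1,\dots,\theta_D$ are linear
forms $\phi_1(z),\dots,\phi_D(z)$ over $\Z/p\Z$. By Fermat's little theorem,
$\lambda_T\equiv_p\prod_{j=1}^D(1-\phi_j^{p-1})$, and so
$\deg_p\lambda_T\leq(p-1)D$. For fixed~$y$, the sum in~\eqref{eq:M} is a linear
combination of the~$\lambda_T$. Its $(p-1)$th power is congruent modulo~$p$ to the
second factor in~\eqref{eq:M}, and the first factor is a constant.
\end{claimproof}

\begin{claim}\label{claim:columns}
For every fixed~$z$ and every $j\in[\ell]$ we have
$\deg_{q_j}M^*(\cdot,z)\leq2C\,t/w$.
\end{claim}
\begin{claimproof}
For $z=\zero$ the function is constant. For $z\neq\zero$, the polynomial~$R_z$ is
nonzero and has degree less than~$w$. Hence $\lambda_T(z)=1$ for fewer than~$w$
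sets~$T$. The second factor in~\eqref{eq:M} depends only on the variables~$y_i$
with~$i$ in one of these sets, and there are at most $w\cdot Ct/w^2=Ct/w$ such
variables. So this factor has degree at most $Ct/w$ modulo~$q_j$. The same bound
holds for the first factor~$\beta'$.
\end{claimproof}

Now apply Lemma~\ref{lem:factor} with $A=B=w$. This gives Boolean functions
$\alpha,\beta$ on $\{0,1\}^b$ with $\alpha\beta=\NOR$, $\deg_p\alpha\leq Cb/w$, and
$\deg_{q_j}\beta\leq Cb/w$. Cut $x\in\{0,1\}^k$ into blocks $x^1,\dots,x^t$ of~$b$
bits each, and define
\begin{align*}
 y_i(x)&:=1-\alpha(x^i), & f(x)&:=M(y(x),z(x)),\\
 z_i(x)&:=1-\beta(x^i), & g(x)&:=M^*(y(x),z(x)).
\end{align*}
By Claim~\ref{claim:diff} we have
$f(x)-g(x)=\prod_{i=1}^t\alpha(x^i)\beta(x^i)=\NOR(x)$.

Each $y_i$ and each~$z_i$ depends on at most~$b$ variables, and so has degree at
most~$b$ modulo any prime. Lemma~\ref{lem:facts}(\ref{f:comp}) and
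Claim~\ref{claim:rows} give
\[
 \deg_pf\leq t\cdot\frac{Cb}{w}+\frac{(p-1)^2\,t}{w}\cdot b
 =\bigl(C+(p-1)^2\bigr)w^{5\ell-1}.
\]
With the roles of $y$ and~$z$ exchanged, the same lemma and
Claim~\ref{claim:columns} give
\[
 \deg_{q_j}g\leq t\cdot\frac{Cb}{w}+\frac{2Ct}{w}\cdot b=3Cw^{5\ell-1}.
\]
These are the required bounds.
\end{proof}

\subsection{Polynomial $S$-CSP}

Suppose that~$S$ does not split. Then $r\geq2$, and~$S$ is neither empty nor all
of~$\Zm$. We show that~$S$ can express a large \OR in sublinear degree, and a
product of two variables in degree one.

\begin{lemma}\label{lem:or}
Suppose that~$S$ does not split, and let $\gamma:=1/(5r-5)$. For every $k\geq1$
there is a multilinear polynomial~$G_k$ over~$\Zm$ of degree $\Oh(k^{1-\gamma})$
such that, for all $x\in\{0,1\}^k$,
\[
 G_k(x)\in S\iff x\neq\zero .
\]
\end{lemma}
\begin{proof}
For $i\in[r]$, choose an integer~$u_i$ that is~$1$ modulo~$m_i$ and~$0$ modulo
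$m/m_i$. For residues $s,s'$, the residue $s+(s'-s)u_i$ agrees with~$s'$
modulo~$m_i$, and with~$s$ modulo every other~$m_j$. We claim that there are
$i\in[r]$ and $s,s'\in S$ with
\begin{equation}\label{eq:hybrid}
 s+(s'-s)u_i\notin S.
\end{equation}
Suppose otherwise, and let~$a$ satisfy $a\bmod m_i\in S_i$ for all~$i$. Starting
from any element of~$S$, we can change its residues modulo $m_1,\dots,m_r$ one at a
time into those of~$a$, without leaving~$S$. Then $a\in S$, so~$S$ splits, a
contradiction.

Fix $i,s,s'$ as in~\eqref{eq:hybrid}. Apply Theorem~\ref{thm:twins} with $p=p_i$
and with the other $\ell=r-1$ prime divisors of~$m$ as $q_1,\dots,q_\ell$. Define
\begin{equation}\label{eq:h}
 h:=s+(s'-s)\bigl(u_if+(1-u_i)g\bigr).
\end{equation}
For $x\neq\zero$ we have $f(x)=g(x)\in\{0,1\}$, so $h(x)\in\{s,s'\}\subseteq S$. As
$f(\zero)=1$ and $g(\zero)=0$, the value $h(\zero)$ is the residue
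in~\eqref{eq:hybrid}, which is not in~$S$.

The function~$h$ is congruent to $s+(s'-s)f$ modulo~$m_i$, and to $s+(s'-s)g$
modulo~$m_j$ for $j\neq i$. By Lemma~\ref{lem:facts}(\ref{f:lift}) we have
$\deg_{m_j}h=\Oh(k^{1-\gamma})$ for every $j\in[r]$. Applying the Chinese remainder
theorem to each coefficient combines these~$r$ representations into~$G_k$.
\end{proof}

\begin{lemma}\label{lem:and}
Suppose that~$S$ does not split. Values $u,u',v,v'\in\{0,1\}$ satisfy the linear
constraints
\begin{equation}\label{eq:and}
 u+u'-2v-v'+s\in S\qquad\text{for all }s\in S
\end{equation}
if and only if $v=uu'$ and $v'=u+u'-2uu'$.
\end{lemma}
\begin{proof}
As~$S$ is finite, an integer~$a$ satisfies $a+S\subseteq S$ if and only if
$a+S=S$. These integers form a subgroup $m_0\Z$ of~$\Z$, where~$m_0$ is a positive
divisor of~$m$. If~$m_0$ were~$1$ or a prime power, it would divide some~$m_i$.
Membership in~$S$ would then depend only on the residue modulo~$m_i$, and~$S$ would
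split. Hence $m_0\geq6$.

The constraints~\eqref{eq:and} say that~$m_0$ divides $u+u'-2v-v'$. This number
lies between $-3$ and~$2$, so they hold exactly when $u+u'=2v+v'$.
\end{proof}

\begin{theorem}\label{thm:lb}
Suppose that~$S$ does not split. For every $c>0$ there is an integer~$\kappa$ such
that \linSCSP, restricted to constraints on at most~$\kappa$ variables, has no
generalized kernel of size $\Oh(n^c)$ unless \containment.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:or}, we can fix $k\geq3$ so large that the degree~$e$ of~$G_k$
satisfies $ce<k$. Note that $e\geq1$, because~$G_k$ is not constant. Put
$\kappa:=2^k$. We transform an instance~$\Phi$ of \kSAT on variables
$x_1,\dots,x_n$ as follows.
\begin{enumerate}
\item Create a variable~$v_T$ for each $T\subseteq[n]$ with $1\leq|T|\leq e$, and a
second variable~$v'_T$ if $|T|\geq2$.
\item\label{step:and} For each such~$T$ with $|T|\geq2$, let $i:=\max T$, and add
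the constraints~\eqref{eq:and} for
$(u,u',v,v')=(v_{T\setminus\{i\}},v_{\{i\}},v_T,v'_T)$.
\item\label{step:clause} For each clause of~$\Phi$, substitute its literals
into~$G_k$. Here $\neg x_i$ is written as $1-x_i$, and unused arguments are set
to~$0$. Make the resulting polynomial multilinear; its degree is at most~$e$.
Replace each nonconstant monomial $\prod_{i\in T}x_i$ by~$v_T$, and require the
resulting linear polynomial to lie in~$S$.
\end{enumerate}
Since~$k$ is a constant, this takes polynomial time. There are $N\leq2n^e$
variables, and each constraint involves at most $2^k$ of them.

By Lemma~\ref{lem:and} and induction on~$|T|$, every assignment that satisfies the
constraints of Step~\ref{step:and} has $v_T=\prod_{i\in T}v_{\{i\}}$ for all~$T$.
Moreover, every choice of values for the variables~$v_{\{i\}}$ extends to such an
assignment. For these assignments, Lemma~\ref{lem:or} shows that a constraint of
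Step~\ref{step:clause} holds exactly when its clause is satisfied by setting
$x_i:=v_{\{i\}}$. So the new instance is equivalent to~$\Phi$.

A generalized kernel of size $\Oh(N^c)$ for the new instance would give a
generalized kernel of size $\Oh(n^{ce})$ for \kSAT. Since $ce<k$,
Theorem~\ref{thm:dvm} then implies \containment.
\end{proof}

\subsection{Counting true literals}

To transfer the lower bound to \SSAT, we have to simulate constants and
coefficients using clauses.

\begin{lemma}\label{lem:sat}
Let $\emptyset\neq S\subsetneq\Zm$. An instance of \linSCSP with~$n$ variables, and
with at most $\kappa\geq1$ variables per constraint, can be transformed in
polynomial time into an equivalent instance of \SSAT with $m(n+3)$ variables. Its
clauses have at most $m(\kappa+1)$ literals, and no variable occurs twice in a
clause.
\end{lemma}
\begin{proof}
Choose $a\in[m]$ with $a\in S$ and $a-1\notin S$. Create a set~$U$ of $3m$
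variables. Add all clauses on distinct variables of~$U$ that have exactly~$a$
positive literals and either no negative literals or exactly $a-1$ of them.

\begin{claim}\label{claim:true}
An assignment satisfies these clauses if and only if all variables of~$U$ are
true.
\end{claim}
\begin{claimproof}
If all are true, then each clause has~$a$ true literals. Suppose that some variable
of~$U$ is false. If at least $a-1$ variables are true, then some clause consists of
$a-1$ true variables and one false variable, all occurring positively. Otherwise at
least $3m-a+2\geq2a-1$ variables are false, and some clause has~$a$ positive and
$a-1$ negative literals, all on false variables. In both cases that clause has
exactly $a-1$ true literals and is violated.
\end{claimproof}

Next, create~$m$ copies of each original variable. For every ordered pair $(x,x')$
of distinct copies of the same variable, add a clause consisting of $x$, $\neg x'$,
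and $a-1$ variables of~$U$. By Claim~\ref{claim:true} it has $a+x-x'$ true literals.
It is therefore satisfied if $x=x'$ and violated if $(x,x')=(0,1)$. Together, these
clauses say exactly that all copies of a variable are equal.

Finally, write each original constraint as $c_0+\sum_ic_ix_i\in S$, with
$c_0\in[m]$ and $0\leq c_i<m$ for $i\geq1$. Represent it by a clause consisting
of~$c_0$ variables of~$U$ and~$c_i$ copies of each~$x_i$. The two instances are
equivalent, and the size bounds are immediate.
\end{proof}

We can now state the full classification.

\begin{theorem}\label{thm:dichotomy}
Let $m\geq2$, $d\geq1$, and $S\subseteq\Zm$.
\begin{enumerate}
\item If~$S$ splits, then \SCSP and \SSAT have polynomial kernels.
\item If~$S$ does not split, then neither problem has a polynomial generalized
kernel, unless \containment. More precisely, under the same condition, for every
$c>0$ there is a constant clause size for which \SSAT has no generalized kernel of
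size $\Oh(n^c)$.
\end{enumerate}
In particular, the second case applies to $S=\{1,2\}$ modulo~$6$.
\end{theorem}
\begin{proof}
The first part is Theorem~\ref{thm:ub}. The second part follows from
Theorem~\ref{thm:lb} and Lemma~\ref{lem:sat}, since linear polynomials have degree
at most~$d$ and the lemma increases the number of variables only linearly. The set
$\{1,2\}$ does not split modulo~$6$, because $4\equiv_22$ and $4\equiv_31$.
\end{proof}

\subsection{Polynomial non-root CSP}

For non-root constraints the dichotomy depends only on the modulus. On the positive
side we also obtain the optimal exponent for the number of constraints.

\begin{corollary}\label{cor:nonroot}
Consider \nonroot over~$\Zm$, and assume \ncontainment.
\begin{enumerate}
\item If~$m$ is not a prime power, then there is no polynomial generalized kernel
for any $d\geq1$.
\item If~$m$ is a prime power, then an equivalent sublist of at most
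$n^{d(m-1)}+1$ constraints can be found in polynomial time. If $d(m-1)\geq3$, this
is impossible with $\Oh(n^{d(m-1)-\varepsilon})$ constraints, for any
$\varepsilon>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let~$S$ be the set of nonzero residues. If $r\geq2$, then $S_i=\Z/m_i\Z$ for
all~$i$ while $0\notin S$. So~$S$ does not split, and Theorem~\ref{thm:dichotomy}
applies. If $r=1$, then~$S$ splits, and Theorem~\ref{thm:ub} gives the upper bound.

For the last statement we argue as in the prime case of~\cite{JP}. Let
$k:=d(m-1)$, and partition~$[k]$ into sets $B_1,\dots,B_{m-1}$ of size~$d$. The
degree-$d$ polynomial $\sum_{j=1}^{m-1}\bigl(1-\prod_{i\in B_j}(1-x_i)\bigr)$ takes
values in $\{0,\dots,m-1\}$ on $\{0,1\}^k$, and it vanishes only at~$\zero$.
Substituting literals into it turns an instance of \kSAT into an equivalent
instance of \nonroot on the same variables. Each resulting constraint can be
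encoded in $\Oh(\log n)$ bits. A sublist of $\Oh(n^{k-\varepsilon})$ constraints
would thus contradict Theorem~\ref{thm:dvm}.
\end{proof}

\subsection{Non-redundant instances and matching vectors}

If a sparsification has to keep a sublist with the same satisfying assignments,
then a superpolynomial lower bound holds unconditionally. To show this, we feed
Lemma~\ref{lem:or} into the construction of Grolmusz~\cite{Grolmusz}.

\begin{theorem}\label{thm:nrd}
Suppose that~$S$ does not split, and let $\delta:=1/(5r-6)$. For all large~$n$ there
are vectors $u_1,\dots,u_N\in(\Zm)^n$ and $v_1,\dots,v_N\in\{0,1\}^n$, with
\[
 N\geq\exp\left(\Omega\left(\frac{(\log n)^{1+\delta}}{(\log\log n)^{\delta}}\right)\right),
\]
such that $\langle u_i,v_j\rangle\in S$ if and only if $i\neq j$. In particular, none
of the~$N$ linear constraints $\langle u_i,x\rangle\in S$ on $x\in\{0,1\}^n$ is
implied by the others.
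\end{theorem}
\begin{proof}
Write $G_k=\sum_{|T|\leq e}c_T\prod_{i\in T}x_i$, where $e=\Oh(k^{1-\gamma})$ and
$\gamma=1/(5r-5)$. We index the vectors by strings $a,b\in[k]^k$. The coordinates
are the pairs $(T,\tau)$ with $T\subseteq[k]$, $|T|\leq e$, and $\tau\in[k]^T$. Put
\[
 u_a(T,\tau):=c_T\prod_{i\in T}\ind{a_i\neq\tau_i},\qquad
 v_b(T,\tau):=\prod_{i\in T}\ind{b_i=\tau_i}.
\]
Then $\langle u_a,v_b\rangle=G_k(\ind{a_1\neq b_1},\dots,\ind{a_k\neq b_k})$, which
lies in~$S$ exactly when $a\neq b$.

There are at most $(k^2+1)^e=\exp(\Oh(k^{1-\gamma}\log k))$ coordinates. Since
$1/(1-\gamma)=1+\delta$, this number is at most~$n$ if
$k=\lfloor\eta(\log n/\log\log n)^{1+\delta}\rfloor$ for a small enough constant
$\eta>0$. We pad the vectors with zeros to length~$n$. The number $N=k^k$ then
satisfies the stated bound.
\end{proof}

\begin{corollary}\label{cor:mv}
For all large~$n$ there are vectors $u_1,\dots,u_N,v_1,\dots,v_N\in(\Z/6\Z)^n$, with
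$N\geq\exp(\Omega((\log n)^{5/4}/(\log\log n)^{1/4}))$, such that
$\langle u_i,v_i\rangle=0$ for all~$i$ and $\langle u_i,v_j\rangle\in\{3,4\}$ for all
$i\neq j$.
\end{corollary}
\begin{proof}
Let $m=6$ and $S=\{3,4\}$. In the proof of Lemma~\ref{lem:or} we may take $m_i=3$,
$s=4$, and $s'=3$. Then~\eqref{eq:h} becomes $h\equiv_64-4f+3g$, so $G_k(\zero)=0$.
In the proof of Theorem~\ref{thm:nrd}, all inner products
$\langle u_a,v_a\rangle$ equal $G_k(\zero)$.
\end{proof}

\section{Conclusion}

Assuming \ncontainment, a modular constraint admits a polynomial kernel exactly
when it is a conjunction of constraints modulo the prime-power factors of the
modulus. As soon as the accepted set links the residues for different primes, two
accepted values suffice to express an \OR in sublinear degree, and this rules out
polynomial kernels.

The dichotomy does not give the optimal kernel size for every set that splits. Even
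for non-root constraints modulo a prime, the factor-$n$ gap of~\cite{JP} between
the upper and lower bounds on the number of \emph{bits} remains. Our methods also
do not answer their question about clauses in which the number of true literals
must be a square, since that condition is not periodic.

It would be interesting to find the best degree in Theorem~\ref{thm:twins}. For the
primes $2$ and~$3$ we obtain $\Oh(k^{4/5})$. Any such pair of functions gives a
representation of \OR modulo~$6$, so the $\Omega(\log k)$ lower bound of Tardos and
Barrington~\cite{TB} applies, and degree $o(\sqrt k)$ would improve on~\cite{BBR}.
Is $\Oh(\sqrt k)$ attainable? This would give matching vector families with two
nonzero inner products that are essentially as large as those of Grolmusz.

\end{document}
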